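\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ipr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[2][]{\lVert#2\rVert_{#1}}
\newcommand{\Hsep}{H_{\textnormal{sep}}}

\title{Separable Hadwiger numbers in low and in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Hsep(d)$ be the largest number of translates that can touch one
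translate in a totally separable packing of a smooth and strictly convex body
in $\bR^d$. Nasz\'odi and Swanepoel proved that $\Hsep(d)\geq 2d+2$ for
$d\geq 8$ and that $\Hsep(d)=\Omega\bigl((3/\sqrt8)^d\bigr)$, where
$3/\sqrt8=1.0606\ldots$. They asked for the least $d$ with $\Hsep(d)>2d$.

We prove that $\Hsep(7)\geq 19$ and that $\Hsep(d)\geq 2d+12$ for $d\geq 8$,
whereas $\Hsep(5)=10$. Thus the least such dimension is $6$ or $7$.

We also improve both asymptotic bounds by exponential factors:
$\Hsep(d)=\Omega(1.0674^d)$ and $\Hsep(d)=O(1.342^d)$. The previous upper
bound was $2^{d+1}-3$.
\end{abstract}

\section{Introduction}

A packing of translates of a convex body $K$ in $\bR^d$ is \emph{totally
separable} if every two of its members lie on opposite sides of some
hyperplane that misses the interiors of all members. The notion is due to
G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FTFT73}. Following Bezdek, Khan and
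Oliwa \cite{BKO}, we write $\Hsep(K)$ for the largest number of members of
such a packing that can touch a single member, and call it the
\emph{separable Hadwiger number} of $K$.\footnote{Sometimes the hyperplane is
required only for touching pairs. For strictly convex $K$ this gives the same
value of $\Hsep(K)$.} Minkowski symmetrization does not change this number
\cite{BN18}, so all bodies in this paper are $o$-symmetric. Always
$2d\leq\Hsep(K)\leq 3^d-1$, and the two extremes are attained by the Euclidean
ball and the cube. See \cite{BL24} for a survey of the area.

Our subject is the maximum $\Hsep(d)$ of $\Hsep(K)$ over all smooth and
strictly convex bodies $K$ in $\bR^d$. Bezdek and Nasz\'odi \cite{BN18} showed
that $\Hsep(d)=2d$ for $d\leq 4$. Nasz\'odi and Swanepoel \cite{NS22}
discovered that this pattern does not persist. They proved that
$\Hsep(d)\geq 2d+2$ for all $d\geq 8$, and gave the lower bounds
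$29,39,50,65,91$ for $d=9,10,11,12,14$. We improve each of these bounds, and
show that the pattern already fails in dimension~$7$.

\begin{theorem}\label{thm:lowersmall}
We have $\Hsep(7)\geq 19$, and $\Hsep(d)\geq 2d+12$ for every $d\geq 8$.
Moreover, $\Hsep(d)\geq 40,51,66,92$ for $d=10,11,12,14$, respectively.
\end{theorem}

In particular, the lower bound in dimension $8$ rises from $18$ to $28$. The
first two claims come from exact constructions in spaces with an indefinite
inner product. Only the last four numbers depend on the line packings of
Conway, Hardin and Sloane \cite{CHS96}, on which the above bounds from
\cite{NS22} are based.

In the other direction, the upper bounds $15,27,63$ were obtained in
\cite{NS22} for $d=5,6,7$. We show that they remain true one dimension higher,
and we settle dimension $5$ completely. Recall that an \emph{Auerbach basis}
of $K$ is a basis of $\bR^d$ contained in $K$ whose coordinate functionals are
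at most $1$ on $K$.

\begin{theorem}\label{thm:uppersmall}
Let $K$ be a smooth or strictly convex body in $\bR^d$.
\begin{enumerate}[(i)]
\item If $d=5$, then $\Hsep(K)=10$. Any ten translates that touch $K$ in a
totally separable packing are of the form $K\pm2x_1,\dots,K\pm2x_5$ for an
Auerbach basis $x_1,\dots,x_5$ of~$K$.
\item If $d=6,7,8$, then $\Hsep(K)\leq 15,27,63$, respectively.
\end{enumerate}
\end{theorem}

The analogue of (i) for $d\leq4$ is in \cite{BN18}. Nasz\'odi and Swanepoel
asked for the first dimension in which $\Hsep(d)>2d$, which they had located in
$\{5,6,7,8\}$. The two theorems decide every dimension except one.

\begin{corollary}
We have $\Hsep(d)=2d$ for $d\leq5$, and $\Hsep(d)>2d$ for $d\geq7$.
\end{corollary}

For large $d$, the best earlier lower bound known to us is
$\Omega\bigl((3/\sqrt8)^d\bigr)$, again from \cite{NS22}. Its base
$3/\sqrt8=1.0606\ldots$ is that of the volume bound for spherical codes with
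inner products less than $1/3$. Refinements of the volume bound, such as that
of Jenssen, Joos and Perkins \cite{JJP18}, gain only polynomial factors. We
obtain a larger base by using set systems instead.

\begin{theorem}\label{thm:lowerbig}
Let $\gamma=2849/2669=1.06744\ldots$. Then $\Hsep(d)\geq\gamma^d/(d+1)^2$ for
all $d$. In particular, $\Hsep(d)=\Omega(1.0674^d)$.
\end{theorem}

Bezdek and Nasz\'odi \cite{BN18} proved that $\Hsep(K)\leq 2^{d+1}-3$ for
smooth or strictly convex $K$ when $d\geq5$, and it is asked in \cite{NS22}
whether this can be improved. It can, by an exponential factor.

\begin{theorem}\label{thm:upperbig}
Every smooth or strictly convex body $K$ in $\bR^d$ satisfies
\[
\Hsep(K)\leq 2\cdot13^4\bigl(13^{13/12}/12\bigr)^d=O(1.342^d).
\]
\end{theorem}

Section~\ref{sec:prelim} recalls the translation of the problem into linear
algebra. The constructions for Theorems~\ref{thm:lowersmall} and
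\ref{thm:lowerbig} are in Section~\ref{sec:many}, and the upper bounds are
proved in Section~\ref{sec:upper}. Section~\ref{sec:final} lists what is left
open.

\section{Preliminaries}\label{sec:prelim}

The only geometric input is the following lemma of Bezdek and Nasz\'odi. It
concerns three conditions on vectors $x_1,\dots,x_n\in\bR^d$ and functionals
$\fhi_1,\dots,\fhi_n\in(\bR^d)^*$, each required for all $i$ and all $j\neq i$:
\begin{gather}
\fhi_i(x_i)=1\quad\text{and}\quad -1\leq\fhi_i(x_j)\leq0,\label{eq:lin}\\
\fhi_i(x_j)=-1\iff x_j=-x_i,\label{eq:strict}\\
\fhi_i(x_j)=-1\iff \fhi_j=-\fhi_i.\label{eq:smooth}
\end{gather}

\begin{lemma}[{\cite[Lemma~2.1 and its proof]{BN18}}]\label{lem:BN}
\leavevmode
\begin{enumerate}[(i)]
\item Let $K$ be smooth or strictly convex, and let $K+2x_1,\dots,K+2x_n$
touch $K$ in a totally separable packing. Then \eqref{eq:lin} holds for
suitable functionals $\fhi_i$ that are at most $1$ on $K$. In addition,
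\eqref{eq:strict} holds if $K$ is strictly convex, and \eqref{eq:smooth} holds
if $K$ is smooth.
\item If some $n$ vectors and functionals in dimension $d$ satisfy
\eqref{eq:lin}, \eqref{eq:strict} and \eqref{eq:smooth}, then
$\Hsep(d)\geq n$. \qed
\end{enumerate}
\end{lemma}

If $\fhi_i(x_i)=1$ and $\fhi_i(x_j)\in(-1,0]$ for all $j\neq i$, then both
sides of \eqref{eq:strict} and of \eqref{eq:smooth} are false, so (ii) applies.
Also, the three conditions are preserved if we add a new coordinate, together
with the vectors $\pm e_{d+1}$ and the functionals $\pm e_{d+1}^*$. Hence
\begin{equation}\label{eq:plustwo}
\Hsep(d+1)\geq\Hsep(d)+2.
\end{equation}

From matrix theory \cite{HJ} we use the Perron--Frobenius theorem and
\emph{Schur's inequality}. The latter says that the complex eigenvalues
$\lambda_k$ of a real square matrix $C=[c_{ij}]$, listed with algebraic
multiplicity, satisfy $\sum_k|\lambda_k|^2\leq\sum_{i,j}c_{ij}^2$. If $C$ has
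rank at most $r$, then at most $r$ of the $\lambda_k$ are non-zero, and the
Cauchy--Schwarz inequality gives the familiar estimate
\begin{equation}\label{eq:rank}
\Bigl(\sum_i c_{ii}\Bigr)^2\leq r\sum_{i,j}c_{ij}^2.
\end{equation}

\section{Constructions with many contacts}\label{sec:many}

In low dimensions we start from symmetric configurations that satisfy
\eqref{eq:lin} but take the value $-1$ far too often for
Lemma~\ref{lem:BN}(ii). We show that one spare dimension suffices to repair
all of these values.

\begin{definition}
Let $B$ be a symmetric bilinear form on $\bR^d$, possibly indefinite. Vectors
$z_1,\dots,z_n$ form a \emph{$B$-system} if $B(z_i,z_i)=1$ and
$B(z_i,z_j)\in[-1,0]$ for all $i$ and all $j\neq i$. We call $z_i$
\emph{loose} if $B(z_i,z_j)\in(-1,0)$ for every $j\neq i$, and \emph{tight}
otherwise.
\end{definition}

The next proof moves the tight vectors out of a hyperplane one at a time, each
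by an amount small enough to preserve the earlier gains. Gerencs\'er and
Harangi \cite{GH19} used successive perturbations in a similar spirit to
construct acute sets.

\begin{lemma}\label{lem:lift}
Let $z_1,\dots,z_n$ be a $B$-system in $\bR^d$. Suppose that there are
$u,w\in\bR^d$ with $B(u,u)=1$ and $B(u,w)=0$ such that
\[
B(u,z_i)=0\quad\text{and}\quad B(w,z_i)=-1\qquad\text{for every tight }z_i.
\]
Then $\Hsep(d)\geq n$.
\end{lemma}

\begin{proof}
We use induction on the number of tight vectors. If there are none, we apply
Lemma~\ref{lem:BN}(ii) with $x_i=z_i$ and $\fhi_i=B(z_i,\cdot)$.

Otherwise, fix a tight $z_i$, and for $0<\epsi<1/2$ put
$y=(1-2\epsi)z_i+\epsi w$. Then $B(y,u)=0$ and
\[
B(y,y)=1-6\epsi+\bigl(8+B(w,w)\bigr)\epsi^2,
\]
which is less than $1$ when $\epsi$ is small. Therefore the vector
\[
z=y+\sqrt{1-B(y,y)}\,u
\]
is well defined, satisfies $B(z,z)=1$, and tends to $z_i$ as $\epsi\to0$. If
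$z_j$ is tight and $j\neq i$, then
\[
B(z,z_j)=(1-2\epsi)B(z_i,z_j)-\epsi\in[-1+\epsi,-\epsi].
\]
If $z_j$ is loose, then $B(z_i,z_j)\in(-1,0)$, so $B(z,z_j)\in(-1,0)$ for all
sufficiently small $\epsi$.

Thus, for small $\epsi$, replacing $z_i$ by $z$ gives a $B$-system in which
$z$ is loose and every formerly loose vector is still loose. The vectors that
remain tight have not moved, so the hypothesis holds with the same $u$ and $w$,
and the induction applies.
\end{proof}

For the last claim of Theorem~\ref{thm:lowersmall}, we show that the
configurations used in \cite{NS22} have room for one more vector after a
change of signs.

\begin{proposition}\label{prop:plusone}
If $\bR^{d-1}$ contains $m\geq2$ Euclidean unit vectors with pairwise inner
products in $(-1/3,1/3)$, then $\Hsep(d)\geq m+1$.
\end{proposition}

\begin{proof}
Call the vectors $v_1,\dots,v_m$. Let $\ell=\norm[2]{v_1+v_2}$, so that
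$4/3<\ell^2<8/3$, and let $v=(v_1+v_2)/\ell$. Then
$\ipr{v}{v_i}=\ell/2<\sqrt{2/3}$ for $i=1,2$, and
$|\ipr{v}{v_i}|<2/(3\ell)<\sqrt{2/3}$ for $i\geq3$. After replacing some $v_i$
with $i\geq3$ by their negatives, we have $0\leq\ipr{v}{v_i}<\sqrt{2/3}$ for
all $i$. On $\bR^{d-1}\oplus\bR$, take
$B\bigl((x,s),(x',s')\bigr)=\frac32\ipr{x}{x'}-\frac12ss'$, and set
$x_0=(-\sqrt{2/3}\,v,0)$ and $x_i=(v_i,1)$ for $i\geq1$. Then $B(x_i,x_i)=1$
and $B(x_i,x_j)\in(-1,0]$ for all distinct $i,j\in\{0,\dots,m\}$, so
Lemma~\ref{lem:BN}(ii) applies with $\fhi_i=B(x_i,\cdot)$.
\end{proof}

The systems of $16$ and $27$ vectors in the next proof are classical. They
describe the lines on a del Pezzo surface of degree $4$ and on a cubic surface
\cite{Manin}, although we need nothing from that theory.

\begin{proof}[Proof of Theorem~\ref{thm:lowersmall}]
For $d=7$ and $d=8$, write $\bR^d=\bR^{d-2}\oplus\bR\oplus\bR$, and let
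\[
B\bigl((x,s,t),(x',s',t')\bigr)=\ipr{x}{x'}-ss'+tt',\qquad u=(o,0,1).
\]

\emph{Dimension $7$.} For each of the $16$ vectors $\sigma\in\{-1,1\}^5$ with
an even number of negative coordinates, let $z_\sigma=\frac12(\sigma,1,0)$.
Then $B(z_\sigma,z_\tau)=(\ipr{\sigma}{\tau}-1)/4$. This equals $1$, $0$ or
$-1$ according as $\sigma$ and $\tau$ differ in $0$, $2$ or $4$ coordinates.

We add three more vectors. Consider the points
\[
p_1=(1,0,0,0,0),\qquad p_2=\bigl(-\tfrac14,\tfrac34,0,0,0\bigr),\qquad
p_3=\bigl(-\tfrac14,-\tfrac34,0,0,0\bigr),
\]
each of $\ell_1$-norm $1$, and for $0<\theta\leq1$ let
\[
y_k=\Bigl(\theta p_k,\ 1,\ \sqrt{2-\theta^2\norm[2]{p_k}^2}\Bigr),
\qquad k=1,2,3.
\]
Then $B(y_k,y_k)=1$. At $\theta=1$ the last coordinates of $y_1,y_2,y_3$ are
$1,\sqrt{22}/4,\sqrt{22}/4$, and so
\[
B(y_1,y_2)=B(y_1,y_3)=\frac{\sqrt{22}-5}{4},\qquad
B(y_2,y_3)=-\frac12-1+\frac{22}{16}=-\frac18.
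\]
These numbers lie in $(-1,0)$, and by continuity we can fix $\theta<1$ for
which they still do. Since $|\ipr{p_k}{\sigma}|\leq1$, we then also have
\[
B(y_k,z_\sigma)=\frac{\theta\ipr{p_k}{\sigma}-1}{2}\in(-1,0).
\]
Hence the $z_\sigma$ and the $y_k$ form a $B$-system of $19$ vectors in which
the $y_k$ are loose. With $w=(o,2,0)$ we have $B(u,w)=B(u,z_\sigma)=0$ and
$B(w,z_\sigma)=-1$. Lemma~\ref{lem:lift} gives $\Hsep(7)\geq19$.

\emph{Dimension $8$.} Let $e_1,\dots,e_6$ be the standard basis of $\bR^6$,
and let $\one$ be its sum. Consider the $6+15+6=27$ vectors
\[
a_i=(-e_i,0,0),\qquad b_S=\Bigl(\sum_{j\in S}e_j,1,0\Bigr),\qquad
c_i=(\one-e_i,2,0),
\]
where $1\leq i\leq6$ and $S$ is a two-element subset of $\{1,\dots,6\}$. Each
of them satisfies $B(z,z)=1$. For $i\neq j$ and $S\neq T$,
\begin{gather*}
B(a_i,a_j)=B(c_i,c_j)=B(a_i,c_i)=0,\qquad B(a_i,c_j)=-1,\\
B(a_i,b_S)=B(c_i,b_S)=-|S\cap\{i\}|,\qquad B(b_S,b_T)=|S\cap T|-1,
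\end{gather*}
so they form a $B$-system. The vector $w=(\one,3,0)$ satisfies $B(u,w)=0$ and
$B(w,w)=-3$, and each of the $27$ vectors $z$ satisfies $B(u,z)=0$ and
$B(w,z)=-1$. Let $y=(w+\sqrt7\,u)/2$. Then $B(y,y)=1$, and $B(y,z)=-1/2$ for
each such $z$. So $y$ can be added as a loose vector, and Lemma~\ref{lem:lift}
gives $\Hsep(8)\geq28$.

\emph{Higher dimensions.} By \eqref{eq:plustwo}, we have
$\Hsep(d)\geq28+2(d-8)=2d+12$ for $d\geq8$. Finally, as recorded in
\cite{NS22}, the packings in \cite{CHS96} provide $39,50,65,91$ unit vectors
with pairwise inner products in $(-1/3,1/3)$ in dimensions $9,10,11,13$,
respectively. Proposition~\ref{prop:plusone} turns these into the four
remaining bounds.
\end{proof}

We now consider large $d$. Condition \eqref{eq:lin} bounds $\fhi_i(x_j)$ from
both sides, and the random construction in \cite{NS22} enforces both bounds by
deleting vectors. For incidence vectors of sets the lower bound comes for
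free, because an intersection cannot have negative size.

\begin{proposition}\label{prop:sets}
Let $k\geq1$, and let $\mathcal F$ be a family of $k$-element subsets of
$\{1,\dots,d\}$ such that $|S\cap T|<k/2$ for all distinct $S,T\in\mathcal F$.
Then $\Hsep(d)\geq|\mathcal F|$.
\end{proposition}

\begin{proof}
For $S\in\mathcal F$, let $x_S\in\{0,1\}^d$ be its incidence vector, and let
\[
\fhi_S(\xi)=\frac1{k+1}\Bigl(2\sum_{i\in S}\xi_i-\frac{k-1}{k}
\sum_{i=1}^d\xi_i\Bigr),\qquad\xi\in\bR^d.
\]
Then $\fhi_S(x_T)=(2|S\cap T|-k+1)/(k+1)$. This equals $1$ if $S=T$. Otherwise
$0\leq2|S\cap T|\leq k-1$, so it lies in $(-1,0]$. Now apply
Lemma~\ref{lem:BN}(ii).
\end{proof}

Such families are constant weight codes. They appear in the work of Kautz and
Singleton \cite{KS64} on superimposed codes, and related codes have been used
to bound ordinary Hadwiger numbers, for example by Talata \cite{T00}. We find
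a large family by Gilbert's greedy argument \cite{G52}.

\begin{proof}[Proof of Theorem~\ref{thm:lowerbig}]
Let $t=11/6$ and $p=1/(t^2+t+2)$. Let $S$ and $T$ be independent random subsets
of $\{1,\dots,d\}$, each containing every element independently with
probability $p$. Put $X=t^{4|S\cap T|-|S|-|T|}$. This is a product of $d$
independent factors, one for each element, and each factor has expectation
\[
(1-p)^2+\frac{2p(1-p)}{t}+p^2t^2=\frac{t^3+t^2+t+1}{t^3+t^2+2t}
=\frac{2669}{2849}.
\]
Thus $\mathbb E X=\gamma^{-d}$.

Choose $k$ with $\Pr(|S|=k)\geq1/(d+1)$. Call two $k$-element sets \emph{close}
if they share at least $k/2$ elements. By symmetry, the proportion $\delta$ of
$k$-element sets that are close to a given one does not depend on that set.
Conditioned on $|S|=|T|=k$, the sets $S$ and $T$ are independent and uniform,
and $X\geq1$ whenever they are close. Therefore
\[
\frac{\delta}{(d+1)^2}\leq\Pr(X\geq1)\leq\gamma^{-d}.
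\]
If $k=0$, then $\delta=1$, so $\gamma^d/(d+1)^2\leq1$ and there is nothing to
prove. Otherwise, take a maximal family $\mathcal F$ of $k$-element sets in
which no two distinct members are close. Every $k$-element set is close to a
member of $\mathcal F$, so $|\mathcal F|\geq1/\delta\geq\gamma^d/(d+1)^2$. The
theorem follows from Proposition~\ref{prop:sets}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:uppersmall} and
\ref{thm:upperbig}}\label{sec:upper}

The upper bounds in \cite{NS22} are obtained by adding a constant to all
entries of the matrix $[\fhi_i(x_j)]$ and applying \eqref{eq:rank}. This may
increase the rank by one. We avoid the loss by shifting a single eigenvalue
instead, namely the one supplied by the Perron--Frobenius theorem.

\begin{lemma}\label{lem:perron}
Let $A=[a_{ij}]$ be an irreducible $n\times n$ matrix with zero diagonal and
all entries in $[0,1]$, at least one of them in $(0,1)$. If $M=I-A$ has rank
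$r\leq8$, then
\[
n<\max\Bigl\{2r,\frac{8r}{9-r}\Bigr\}.
\]
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $Av=\rho v$ for some $\rho>0$ and some vector
$v$ with positive coordinates. Let $D$ be the diagonal matrix with entries
$\sqrt{v_i}$. The matrix $D^{-1}MD$ has ones on the diagonal and the entries
$-a_{ij}\sqrt{v_j/v_i}$ elsewhere. List the non-zero eigenvalues of $M$, padded
with zeros if necessary, as $\lambda_1,\dots,\lambda_r$. Their sum is $n$, and
Schur's inequality for $D^{-1}MD$ gives
\begin{equation}\label{eq:schur}
\sum_{k=1}^r|\lambda_k|^2\leq n+\sum_{i,j}a_{ij}^2\frac{v_j}{v_i}
<n+\sum_{i,j}a_{ij}\frac{v_j}{v_i}=n(1+\rho).
\end{equation}
If $\rho=1$, then $n^2<2rn$ by the Cauchy--Schwarz inequality, so $n<2r$.

If $\rho\neq1$, then $1-\rho$ is a non-zero real eigenvalue of $M$, and we may
take it to be $\lambda_1$. The $r$ numbers
$\lambda_1+n/2,\lambda_2,\dots,\lambda_r$ have sum $3n/2$. By
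\eqref{eq:schur}, the sum of their squared moduli is
\[
\sum_{k=1}^r|\lambda_k|^2+n(1-\rho)+\frac{n^2}{4}<2n+\frac{n^2}{4}.
\]
Now the Cauchy--Schwarz inequality gives $9n^2/4<r(2n+n^2/4)$, that is,
$(9-r)n<8r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uppersmall}]
Let $5\leq d\leq8$ and $\kappa=8/(9-d)$. Thus $\kappa\geq2$, with equality only
for $d=5$. Suppose that $K+2x_1,\dots,K+2x_n$ touch $K$ in a totally separable
packing. Take the functionals $\fhi_i$ from Lemma~\ref{lem:BN}(i), and let
$M=[\fhi_i(x_j)]$, a matrix of rank at most $d$. By \eqref{eq:lin}, the $x_i$
are distinct, and so are the $\fhi_i$. Hence either of \eqref{eq:strict} and
\eqref{eq:smooth} implies that the entries of $M$ equal to $-1$ are placed
symmetrically, with at most one in each row.

After relabelling, $M$ is block triangular, and each diagonal block is
irreducible or of order~$1$. Let the $k$th diagonal block have order $n_k$ and
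rank $r_k$. Then $\sum_k n_k=n$ and $\sum_k r_k\leq d$. If the block has an
entry in $(-1,0)$, then $n_k<\kappa r_k$ by Lemma~\ref{lem:perron}. If it has
none, then by irreducibility and the previous paragraph it is one of
\[
\begin{pmatrix}1\end{pmatrix}\qquad\text{and}\qquad
E=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
In every case $n_k\leq\kappa r_k$, with equality only if $d=5$ and the block is
$E$. Summing over the blocks for $d=6,7,8$, we obtain $n<\kappa d=16,28,64$,
respectively. This proves (ii).

For $d=5$ we obtain $n\leq10$, and therefore $\Hsep(K)=10$. If $n=10$, then
there are five diagonal blocks, all equal to $E$. Relabel so that their index
sets are $\{i,i+5\}$ for $1\leq i\leq5$. By \eqref{eq:strict} or
\eqref{eq:smooth}, either $x_{i+5}=-x_i$ for all $i\leq5$, or
$\fhi_{i+5}=-\fhi_i$ for all $i\leq5$. Since the off-diagonal entries of $M$
are non-positive, in both cases all entries outside the five blocks vanish.
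Thus $x_1,\dots,x_5$ is a basis with coordinate functionals
$\fhi_1,\dots,\fhi_5$, and so it is an Auerbach basis of $K$. Reading off
coordinates in this basis gives $x_{i+5}=-x_i$, which proves (i).
\end{proof}

For large $d$ we apply a polynomial to each entry before using
\eqref{eq:rank}, as in Alon's work \cite{A09} on perturbed identity matrices.
The choice of a Chebyshev polynomial follows Barvinok \cite{B14}, whose results
on approximation by polytopes rest on the same comparison of $T_k^2$ with
$\binom{d+k}{k}$.

\begin{proof}[Proof of Theorem~\ref{thm:upperbig}]
Let $n=\Hsep(K)$, and take $x_i$ and $\fhi_i$ satisfying \eqref{eq:lin}. Let
$k=\lceil d/12\rceil+3$, and let $T_k$ be the Chebyshev polynomial of degree
$k$. It satisfies $|T_k|\leq1$ on $[-1,1]$, and
\[
L:=T_k(3)=\tfrac12\bigl((3+\sqrt8)^k+(3-\sqrt8)^k\bigr)
>\tfrac12(3+\sqrt8)^k.
\]
The matrix $C=\bigl[T_k(2\fhi_i(x_j)+1)\bigr]$ has diagonal entries $L$, and
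its other entries lie in $[-1,1]$. Each row lists the values at
$x_1,\dots,x_n$ of a polynomial of degree at most $k$ in $d$ variables. Hence
the rank of $C$ is at most $R=\binom{d+k}{k}$. By \eqref{eq:rank} we have
$n^2L^2\leq R(nL^2+n^2)$, or equivalently,
\begin{equation}\label{eq:cheb}
\frac1R\leq\frac1n+\frac1{L^2}.
\end{equation}

The binomial theorem gives $R\,(1/13)^k(12/13)^d\leq1$. Put
$\beta=13(13/12)^{12}$, and note that
\[
\beta=33.969\ldots<33.970\ldots=(3+\sqrt8)^2.
\]
Since $d\leq12(k-3)$ and $(13/12)^{36}>8$, it follows that
\[
R\leq13^k(13/12)^d\leq\beta^k(12/13)^{36}<\beta^k/8<L^2/2.
\]
So \eqref{eq:cheb} yields $n\leq2R\leq2\cdot13^k(13/12)^d$. As $k\leq d/12+4$,
this is the stated bound, and $13^{13/12}/12<1.342$.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have not been able to settle dimension $6$, where we know only that
$12\leq\Hsep(6)\leq15$.

\begin{question}
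Is $\Hsep(6)=12$?
\end{question}

The $16$ vectors $z_\sigma$ in the proof of Theorem~\ref{thm:lowersmall} lie in
a $6$-dimensional space, and they satisfy \eqref{eq:lin} with the functionals
$B(z_\sigma,\cdot)$. So a positive answer cannot follow from \eqref{eq:lin}
alone. On the other hand, Lemma~\ref{lem:lift} would give a negative answer if
a suitable $B$-system of $13$ vectors in $\bR^6$ were found.

\begin{question}
Does $\Hsep(d)^{1/d}$ converge, and if so, to what limit? By
Theorems~\ref{thm:lowerbig} and \ref{thm:upperbig}, all its limit points lie
between $1.0674$ and $1.342$.
\end{question}

\begin{thebibliography}{99}

\bibitem{A09}
N.~Alon, \emph{Perturbed identity matrices have high rank: proof and
applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem{B14}
A.~Barvinok, \emph{Thrifty approximations of convex bodies by polytopes},
Int. Math. Res. Not. IMRN (2014), 4341--4356. arXiv:1206.3993.

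\bibitem{BKO}
K.~Bezdek, M.~A. Khan, and M.~Oliwa, \emph{On contact graphs of totally
separable domains}, Aequationes Math. \textbf{93} (2019), 757--780.
arXiv:1703.08568.

\bibitem{BL24}
K.~Bezdek and Z.~L\'angi, \emph{On separability in discrete geometry},
arXiv:2407.20169 (2024).

\bibitem{BN18}
K.~Bezdek and M.~Nasz\'odi, \emph{On contact graphs of totally separable
packings in low dimensions}, Adv. in Appl. Math. \textbf{101} (2018),
266--280. arXiv:1803.09139.

\bibitem{CHS96}
J.~H. Conway, R.~H. Hardin, and N.~J.~A. Sloane, \emph{Packing lines, planes,
etc.: packings in Grassmannian spaces}, Experiment. Math. \textbf{5} (1996),
139--159.

\bibitem{FTFT73}
G.~Fejes T\'oth and L.~Fejes T\'oth, \emph{On totally separable domains},
Acta Math. Acad. Sci. Hungar. \textbf{24} (1973), 229--232.

\bibitem{GH19}
B.~Gerencs\'er and V.~Harangi, \emph{Acute sets of exponentially optimal
size}, Discrete Comput. Geom. \textbf{62} (2019), 775--780.

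\bibitem{G52}
E.~N. Gilbert, \emph{A comparison of signalling alphabets}, Bell System
Tech. J. \textbf{31} (1952), 504--522.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge
University Press, 2013.

\bibitem{JJP18}
M.~Jenssen, F.~Joos, and W.~Perkins, \emph{On kissing numbers and spherical
codes in high dimensions}, Adv. Math. \textbf{335} (2018), 307--321.
arXiv:1803.02702.

\bibitem{KS64}
W.~H. Kautz and R.~C. Singleton, \emph{Nonrandom binary superimposed codes},
IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

\bibitem{Manin}
Yu.~I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed.,
North-Holland, 1986.

\bibitem{NS22}
M.~Nasz\'odi and K.~J. Swanepoel, \emph{Contacts in totally separable packings
in the plane and in high dimensions}, J. Comput. Geom. \textbf{13} (2022),
no.~1, 471--483. arXiv:2201.12097.

\bibitem{T00}
I.~Talata, \emph{A lower bound for the translative kissing numbers of
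simplices}, Combinatorica \textbf{20} (2000), 281--293.

\end{thebibliography}

\end{document}
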